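\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\La}{\Lambda}
\newcommand{\df}[1]{{\bf #1}}

\title{Bianalytic Maps Between Free Spectrahedra via Schur Complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Augat, Helton, Klep and McCullough says that a normalized birational map between bounded generic free spectrahedra is convexotonic, and that the two defining tuples differ by unitary matrices. This paper gives a short proof of that theorem. The Oka--Weil theorem and the Positivstellens\"atze of the original argument are replaced by a Schur complement and the existence of a point at which a convex function is differentiable. The same method shows, with no genericity assumption, that every normalized bianalytic map between bounded free spectrahedra is convexotonic.
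\end{abstract}

\maketitle

\section{Introduction}
For a $g$-tuple $A\in M_d(\C)^g$ and freely noncommuting letters $x=(x_1,\dots,x_g)$, let $\La_A(x)=\sum_j A_jx_j$. At $X\in M_n(\C)^g$ put
\[
 \La_A(X)=\sum_{j=1}^g A_j\otimes X_j,\qquad L_A(X)=I+\La_A(X)+\La_A(X)^*.
\]
The \df{free spectrahedron} $\cD_A$ and its interior $\cP_A$ are the sequences of convex sets
\[
 \cD_A(n)=\{X\in M_n(\C)^g: L_A(X)\succeq0\},\qquad
 \cP_A(n)=\{X\in M_n(\C)^g: L_A(X)\succ0\}.
\]
Augat, Helton, Klep and McCullough \cite{AHKM18} found that, for generic $A$ and $B$, a birational map from $\cD_A$ onto $\cD_B$ is governed by the multiplication table of a finite-dimensional algebra. In this article we prove their theorem by an elementary argument.

Subsection \ref{sec:basic} fixes terminology, Subsection \ref{sec:results} states the results, and Subsection \ref{sec:earlier} relates them to earlier work.

\subsection{Basic definitions}\label{sec:basic}

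\subsubsection{Free maps}
A \df{free analytic map} $p=(p^1,\dots,p^g):\cP_A\to\cP_B$ is a sequence of holomorphic maps $\cP_A(n)\to\cP_B(n)$ such that $XT=TY$ implies $p(X)T=Tp(Y)$, for rectangular matrices $T$. It is \df{bianalytic} if it has a free analytic inverse, and \df{normalized} if $p(0)=0$ and $p'(0)=I_g$. A birational map between $\cD_A$ and $\cD_B$ restricts to a bianalytic map $\cP_A\to\cP_B$, since an injective holomorphic map from an open subset of $\C^N$ to $\C^N$ is open.

\subsubsection{Formal power series}
A \df{formal power series} is an expression $f=\sum_w f_w w$, where $w$ runs over the words in $x$ and the $f_w$ are matrices of one size. A tuple $X$ is \df{nilpotent} if $X^w=0$ for all sufficiently long words $w$. For such $X$ the sum $f(X)=\sum f_w\otimes X^w$ is finite, and this evaluation respects sums, products and inverses.

Each coordinate $f$ of a free analytic map on $\cP_A$ has a power series: there are scalars $f_w$ such that, for each $n$, we have $f(X)=\sum_m\sum_{|w|=m}f_wX^w$ near $0\in M_n(\C)^g$ \cite[Chapter 7]{KVV14}. For a rational function $c^*(I-\La_E(x))^{-1}b$ this is just the geometric series. The series determines $f$, because each $\cP_A(n)$ is connected.

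\subsubsection{Convexotonic maps and generic tuples}
The following notions come from \cite{AHKM18}. A tuple $\Xi\in M_g(\C)^g$ is \df{convexotonic} if
\begin{equation}\label{eq:ct}
 \Xi_k\Xi_j=\sum_{s=1}^g(\Xi_j)_{k,s}\,\Xi_s\qquad(1\le j,k\le g).
\end{equation}
A map is \df{convexotonic} if its power series is $x(I-\La_\Xi(x))^{-1}$ for such a $\Xi$, with $x$ read as a row.

Call $d+1$ vectors in $\C^d$ a \df{hyperbasis} if any $d$ of them are linearly independent. A tuple $A\in M_d(\C)^g$ is \df{sv-generic} if
\begin{enumerate}[\rm (a)]
 \item there are $\alpha^1,\dots,\alpha^{d+1}\in\C^g$ and a hyperbasis $u^1,\dots,u^{d+1}$ such that $I-\La_A(\alpha^i)^*\La_A(\alpha^i)$ is positive semidefinite with kernel $\C u^i$; and
 \item there are $\beta^1,\dots,\beta^d\in\C^g$ and a basis $v^1,\dots,v^d$ such that $I-\La_A(\beta^i)\La_A(\beta^i)^*$ is positive semidefinite with kernel $\C v^i$.
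\end{enumerate}

\subsection{Results on bianalytic maps}\label{sec:results}
Our main object is the following theorem. For birational $p$ it is \cite[Theorem 1.5]{AHKM18}.

\begin{theorem}\label{thm:main}
Let $A\in M_d(\C)^g$ and $B\in M_e(\C)^g$ be sv-generic, with $\cD_A$ bounded. Suppose $p$ is a normalized birational map between $\cD_A$ and $\cD_B$ or, more generally, a normalized bianalytic map $\cP_A\to\cP_B$. Then
\begin{enumerate}[\rm (1)]
 \item $d=e$;
 \item $B$ is unitarily equivalent to $CA$ for some unitary $C\in M_d(\C)$;
 \item the span $\mathcal R$ of $R=(C-I)A$ is an algebra;
 \item the span of $A$ is a right $\mathcal R$-module, so that $A_kR_j=\sum_s(\Xi_j)_{k,s}A_s$ for a tuple $\Xi\in M_g(\C)^g$, which is unique; and
 \item $\Xi$ is convexotonic and $p(x)=x(I-\La_\Xi(x))^{-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Subsection \ref{sec:proof}.
\end{proof}

The form of $p$ turns out not to depend on genericity.

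\begin{theorem}\label{thm:general}
If $A\in M_d(\C)^g$, $B\in M_e(\C)^g$ and $\cD_A$ is bounded, then every normalized bianalytic map $\cP_A\to\cP_B$ is convexotonic.
\end{theorem}

\begin{proof}
See Section \ref{sec:general}.
\end{proof}

Theorem \ref{thm:general} confirms the part of \cite[Conjecture 1.2]{AHKM18} that concerns the map. That conjecture also prescribes the form of the pair of domains, which we do not address in the non-generic case.

\subsection{Earlier work}\label{sec:earlier}
The proof in \cite{AHKM18} approximates $p$ by polynomials using a free Oka--Weil theorem, applies a hereditary Positivstellensatz to the approximants, and passes to a limit to obtain an infinite-dimensional certificate. An analysis of singular vectors then cuts the certificate down to one term. The article \cite{AHKM19} adapts this method to spectraballs. Helton, Klep, McCullough and Vol\v ci\v c \cite[Theorem 1.5]{HKMV20} replace genericity by algebraic irreducibility hypotheses, which they convert into the geometric hypotheses of \cite{AHKM18}. They also settle the case where one domain is a spectraball. Some Reinhardt domains are treated in \cite{MT,McC}.

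We use none of these theorems, but several of our ingredients are known. Testing $p$ on nilpotent tuples goes back to \cite{AHKM18} and is central in \cite{MT,McC}. The Cayley transform in Lemma \ref{lem:cayley} appears in \cite[Lemma 2.3]{AHKM19}. The size of the largest admissible corner of a block triangular tuple, computed in Step 1 below, is the invariant behind the noncommutative metrics of Belinschi and Vinnikov \cite{BV}. Lemma \ref{lem:algebra} is essentially a computation from \cite[Section 6]{AHKM18}, and building unitaries from equal inner products is the usual lurking isometry argument. The new step is Proposition \ref{prop:moments}, which turns an equality of norms into an equality of moments.

\subsection{Reader's guide}
Section \ref{sec:moments} attaches two power series $G$ and $F$ to the map $p$ and shows that they have the same moments. Section \ref{sec:main} deduces that they differ by unitaries and reads off Theorem \ref{thm:main}. Section \ref{sec:general} is needed only for Theorem \ref{thm:general}.

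\section{From Norms to Moments}\label{sec:moments}
In this section $p:\cP_A\to\cP_B$ is any normalized bianalytic map. Define formal power series
\begin{equation}\label{eq:GF}
 G=\big(I+\La_A(x)\big)^{-1}\La_A(x),\qquad
 F=\big(I+\La_B(p(x))\big)^{-1}\La_B(p(x)).
\end{equation}
Neither has a constant term, and their linear coefficients are $G_{x_j}=A_j$ and $F_{x_j}=B_j$.

\subsection{A Cayley transform}

\begin{lemma}\label{lem:cayley}
For every nilpotent tuple $X$,
\begin{equation}\label{eq:same}
 \|G(X)\|<1\iff\|F(X)\|<1.
\end{equation}
\end{lemma}

\begin{proof}
Let $q$ be the inverse of $p$, and write $\hat p,\hat q$ for the power series of $p,q$. They have no constant terms, so $\hat p(X)$ is nilpotent. Both $\hat p(tX)$ and $\hat q(\hat p(tX))$ are polynomials in $t$, and for small $t$ they equal $p(tX)$ and $tX$ respectively. Hence $\hat q(\hat p(X))=X$. Moreover, if $X\in\cP_A$, then analytic continuation along $0\le t\le1$ gives $\hat p(X)=p(X)$. In the same way $\hat q=q$ at nilpotent points of $\cP_B$. It follows that $X\in\cP_A$ if and only if $\hat p(X)\in\cP_B$.

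For a nilpotent matrix $T$, the identity $I+T+T^*=(I+T)(I+T)^*-TT^*$ shows that $I+T+T^*\succ0$ if and only if $\|(I+T)^{-1}T\|<1$. Apply this to $T=\La_A(X)$ and to $T=\La_B(\hat p(X))$.
\end{proof}

\subsection{The moment identity}
We need two facts from finite-dimensional convexity \cite[Theorems 6.2, 6.3 and 25.5]{Roc70}. The relative interior of a nonempty convex set is dense in that set, and a real-valued convex function on $\mathbb R^N$ is differentiable on a dense set.

\begin{prop}\label{prop:moments}
There are unit vectors $u\in\C^d$ and $v\in\C^e$ such that
\begin{equation}\label{eq:moments}
 \langle G_{a_1}^*G_{b_1}\cdots G_{a_r}^*G_{b_r}u,u\rangle
 =\langle F_{a_1}^*F_{b_1}\cdots F_{a_r}^*F_{b_r}v,v\rangle
\end{equation}
for all $r\ge1$ and all nonempty words $a_1,b_1,\dots,a_r,b_r$.
\end{prop}

\begin{proof}
\emph{Step 1: A Schur complement.}
Call $(X,y)$ \df{admissible} if, for some $n$, the tuple $X\in M_n(\C)^g$ is nilpotent with $\|G(X)\|<1$, and $y=(y_1,\dots,y_g)$ is a tuple of columns in $\C^n$. The tuple $Z$ with
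\[
 Z_j=\begin{pmatrix}X_j&y_j\\0&0\end{pmatrix}
\]
is then nilpotent, and
\[
 G(Z)=\begin{pmatrix}G(X)&\Gamma_G(X,y)\\0&0\end{pmatrix},
 \qquad\text{where}\quad
 \Gamma_G(X,y)=\sum_{j,w}G_{wx_j}\otimes X^wy_j .
\]
Thus $\|G(Z)\|<1$ if and only if $\Gamma_G\Gamma_G^*\prec I-G(X)G(X)^*$. Equivalently, the positive semidefinite $d\times d$ matrix
\[
 S_G(X,y)=\Gamma_G(X,y)^*\big(I-G(X)G(X)^*\big)^{-1}\Gamma_G(X,y)
\]
has norm less than $1$. Since $\|F(X)\|<1$ by \eqref{eq:same}, the same applies to $F$. Replacing $y$ by $ty$, for $t\ge0$, multiplies $S_G$ and $S_F$ by $t^2$. So \eqref{eq:same}, applied to $Z$, says that $t^2\|S_G\|<1$ if and only if $t^2\|S_F\|<1$. Hence
\begin{equation}\label{eq:norms}
 \|S_G(X,y)\|=\|S_F(X,y)\|\quad\text{for all admissible }(X,y).
\end{equation}

\emph{Step 2: A point of differentiability.}
We have $S_G(X\oplus X',y\oplus y')=S_G(X,y)+S_G(X',y')$, and likewise for $F$. Therefore
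\[
 \cK=\big\{\big(S_G(X,y),S_F(X,y)\big):(X,y)\text{ admissible}\big\}
\]
is a convex cone of pairs of self-adjoint matrices. On the real span of $\cK$ consider the convex function $\varphi(S,T)=\|S\|$. Choose a point $(S_0,T_0)$ in the relative interior of $\cK$ at which $\varphi$ is differentiable, and choose unit vectors $u,v$ with
\[
 \langle S_0u,u\rangle=\|S_0\|,\qquad \langle T_0v,v\rangle=\|T_0\|.
\]
By \eqref{eq:norms}, the linear functionals $(S,T)\mapsto\langle Su,u\rangle$ and $(S,T)\mapsto\langle Tv,v\rangle$ are both at most $\varphi$ on $\cK$, with equality at $(S_0,T_0)$. So each of them is the derivative of $\varphi$ at that point, and they coincide. That is,
\begin{equation}\label{eq:states}
 \langle S_G(X,y)u,u\rangle=\langle S_F(X,y)v,v\rangle
 \quad\text{for all admissible }(X,y).
\end{equation}

\emph{Step 3: Extracting a coefficient.}
Write the word $a_1^*b_1\cdots a_r^*b_r$ in the letters $x,x^*$ as $x_k^*\,z\,x_j$, where $z=z_1\cdots z_m$ and each $z_i$ is a letter. Let $\delta_0,\dots,\delta_m$ be the standard basis of $\C^{m+1}$ and put
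\[
 X_l=\sum_{i:\,z_i=x_l}\delta_{i-1}\delta_i^*+\sum_{i:\,z_i=x_l^*}\delta_i\delta_{i-1}^*
 \qquad(1\le l\le g).
\]
The nonzero entries of $X$ are the edges of a path, each given one orientation. There is no directed cycle, so $X$ is nilpotent. The $(0,m)$ entry of a product of $m$ tridiagonal matrices is the product of their successive superdiagonal entries. Hence, for words $z'$ of length $m$ in $x,x^*$,
\begin{equation}\label{eq:path}
 \delta_0^*\,z'(X)\,\delta_m=\begin{cases}1&\text{if }z'=z,\\0&\text{otherwise.}\end{cases}
\end{equation}

Let $y$ have $\delta_m$ in position $j$, let $y'$ have $\delta_0$ in position $k$, and let their other entries be $0$. For small real $t$ we have $\|G(tX)\|<1$, and the geometric series gives
\begin{multline}\label{eq:expand}
 \Gamma_G(tX,y')^*\big(I-G(tX)G(tX)^*\big)^{-1}\Gamma_G(tX,y)\\
 =\sum t^{|z'|}\,\big(\delta_0^*\,z'(X)\,\delta_m\big)\,
 G_{a'_1}^*G_{b'_1}\cdots G_{a'_s}^*G_{b'_s}.
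\end{multline}
The sum is over all $s\ge1$ and nonempty words $a'_i,b'_i$ for which $(a'_1)^*b'_1\cdots(a'_s)^*b'_s$ has the form $x_k^*\,z'\,x_j$. A word splits in only one way into maximal runs of starred and unstarred letters. So, by \eqref{eq:path}, the coefficient of $t^m$ in \eqref{eq:expand} is exactly $G_{a_1}^*G_{b_1}\cdots G_{a_r}^*G_{b_r}$. The same holds for $F$.

Both sides of \eqref{eq:states} are Hermitian forms in $y$. Polarize, evaluate at $tX$, $y$ and $y'$, and compare the coefficients of $t^m$ to obtain \eqref{eq:moments}.
\end{proof}

\section{From Moments to Convexotonic Maps}\label{sec:main}
In this section we prove Theorem \ref{thm:main}, after recording two short algebraic lemmas.

\subsection{Irreducibility}
Genericity enters only through the next lemma, which uses only part (a) of the definition.

\begin{lemma}\label{lem:irred}
If $A\in M_d(\C)^g$ is sv-generic, then the only subspaces invariant under all the matrices $A_j^*A_k$ are $0$ and $\C^d$.
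\end{lemma}

\begin{proof}
The family $\{A_j^*A_k\}$ is closed under adjoints. So the orthogonal projection onto an invariant subspace $H$ commutes with each $\La_A(\alpha^i)^*\La_A(\alpha^i)$, and therefore preserves each line $\C u^i$. Thus each $u^i$ lies in $H$ or in $H^\perp$. If $0<\dim H<d$, the hyperbasis property allows at most $\dim H$ of these vectors in $H$ and at most $d-\dim H$ in $H^\perp$. But there are $d+1$ of them.
\end{proof}

\subsection{The multiplication table}

\begin{lemma}\label{lem:algebra}
Let $E$ be a linearly independent $g$-tuple of square matrices, let $D$ be a matrix of the same size, and put $R=DE$. If $p$ is normalized and
\begin{equation}\label{eq:fixed}
 \La_E(p(x))=\La_E(x)+\La_E(p(x))\,D\,\La_E(x)
\end{equation}
as formal power series, then there is a convexotonic tuple $\Xi$ such that
\begin{equation}\label{eq:table}
 E_kR_j=\sum_s(\Xi_j)_{k,s}E_s,\qquad R_kR_j=\sum_s(\Xi_j)_{k,s}R_s,
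\end{equation}
and $p(x)=x(I-\La_\Xi(x))^{-1}$.
\end{lemma}

\begin{proof}
Let $(\Xi_j)_{k,s}$ be the coefficient of $x_kx_j$ in $p^s$. Comparing the coefficients of $x_kx_j$ in \eqref{eq:fixed} gives the first identity in \eqref{eq:table}. Multiplying it on the left by $D$ gives the second. Consequently
\[
 \sum_l(\Xi_k\Xi_j)_{i,l}E_l=(E_iR_k)R_j=E_i(R_kR_j)
 =\sum_l\Big(\sum_s(\Xi_j)_{k,s}\Xi_s\Big)_{i,l}E_l ,
\]
and \eqref{eq:ct} follows from the independence of $E$. Finally, by \eqref{eq:table}, the last term of \eqref{eq:fixed} is
\[
 \sum_{k,j}E_kR_j\,p^k(x)\,x_j=\La_E\big(p(x)\La_\Xi(x)\big).
\]
Independence now gives $p(x)=x+p(x)\La_\Xi(x)$, which is the stated formula.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Let $G,F$ be as in \eqref{eq:GF}, and let $u,v$ be given by Proposition \ref{prop:moments}. Let $\fA$ and $\fB$ be the unital algebras generated by the matrices $G_a^*G_b$ and $F_a^*F_b$ respectively. Both are closed under adjoints. Since they contain the $A_j^*A_k$ and the $B_j^*B_k$ respectively, Lemma \ref{lem:irred} gives $\fA u=\C^d$ and $\fB v=\C^e$.

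By \eqref{eq:moments}, the assignment
\begin{equation}\label{eq:V}
 G_{a_1}^*G_{b_1}\cdots G_{a_r}^*G_{b_r}u\ \longmapsto\
 F_{a_1}^*F_{b_1}\cdots F_{a_r}^*F_{b_r}v\qquad(r\ge0)
\end{equation}
preserves inner products. It therefore extends to a unitary $V:\fA u\to\fB v$. In particular $d=e$, which is item (1). By construction $VG_a^*G_b=F_a^*F_bV$, so
\begin{equation}\label{eq:gram}
 \langle G_bh,G_ah'\rangle=\langle F_bVh,F_aVh'\rangle\qquad(h,h'\in\fA u).
\end{equation}
Thus $G_bh\mapsto F_bVh$ defines an isometry on the span of the ranges of the $G_b$. Extend it to a unitary $U$ of $\C^d$. Then
\[
 FV=UG.
\]

Write $N=\La_B(p(x))$. Multiplying $FV=UG$ by $I+N$ on the left and by $I+\La_A(x)$ on the right gives $NV(I+\La_A(x))=(I+N)U\La_A(x)$, that is,
\begin{equation}\label{eq:cleared}
 NV=U\La_A(x)+N(U-V)\La_A(x).
\end{equation}
The linear terms say $B_jV=UA_j$. With $C=V^*U$ this reads $V^*B_jV=CA_j$, which proves item (2). It also gives $U^*N=\La_A(p(x))V^*$, so multiplying \eqref{eq:cleared} on the left by $U^*$ yields
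\[
 \La_A(p(x))=\La_A(x)+\La_A(p(x))\,(C-I)\,\La_A(x).
\]
The tuple $A$ is linearly independent, since $\La_A(\alpha)=0$ places the line $\C\alpha$ in the bounded set $\cD_A(1)$. Items (3), (4) and (5) now follow from Lemma \ref{lem:algebra} with $E=A$ and $D=C-I$. \qed

\section{Removing the Genericity Assumption}\label{sec:general}
Without Lemma \ref{lem:irred}, the maps $U$ and $V$ are only partial isometries, and they see only part of $A$. In this section we vary the point chosen in Step 2 until enough of $A$ has been seen.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Fix $0\ne\alpha\in\C^g$. As $\cD_A$ is bounded, the matrix $S_1=S_G(0,\alpha)=\La_A(\alpha)^*\La_A(\alpha)$ is nonzero. The points available in Step 2 are dense in $\cK$, so we may choose $(S_0,T_0)$ with $\|S_0-S_1\|<\frac12\|S_1\|$. Then $\langle S_1u,u\rangle>\|S_0\|-\frac12\|S_1\|>0$, and hence $\La_A(\alpha)u\ne0$.

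Define $\fA$ and $\fB$ as in Subsection \ref{sec:proof}, and put $H=\fA u$. As before, \eqref{eq:V} defines a unitary $V:H\to\fB v$. By \eqref{eq:gram}, the rule $G_bh\mapsto F_bVh$ defines a unitary $U$ from the span of the spaces $G_bH$ onto the span of the spaces $F_bVH$. Extend $U$ and $V$ by zero on the orthogonal complements.

If $h\perp H$, then $G_bh\perp G_aH$ for all $a,b$, because $H$ reduces $\fA$. In that case $UG_bh=0=F_bVh$. Hence $FV=UG$ on all of $\C^d$, and so \eqref{eq:cleared} holds. By symmetry $U^*F=GV^*$. The linear terms of these two identities are $B_jV=UA_j$ and $U^*B_j=A_jV^*$.

Let $E=AV^*V$ and $D=V^*(U-V)$. Since $V^*V$ is the projection onto $H$,
\[
 U^*UA_j=U^*B_jV=E_j,\qquad U^*B_j=E_jV^*,\qquad E_jV^*V=E_j .
\]
Multiplying \eqref{eq:cleared} by $U^*$ on the left and by $V^*V$ on the right therefore gives \eqref{eq:fixed}. Moreover $\La_E(\alpha)u=\La_A(\alpha)u\ne0$.

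Thus, for each $\alpha\ne0$, some pair $(E,D)$ satisfies \eqref{eq:fixed} and has $\La_E(\alpha)\ne0$. Equation \eqref{eq:fixed} is preserved under direct sums of pairs, and a suitable direct sum of at most $g$ of these pairs has $E$ linearly independent. By Lemma \ref{lem:algebra}, $p$ is convexotonic.
\end{proof}

\end{document}
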